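\documentclass[11pt,a4paper]{article}
\usepackage{times,anysize,amssymb,amsmath,amsthm}
\title{The order of the degree threshold for $H$-linked graphs\\ of given connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}[theorem]

\begin{document}
\maketitle

\begin{abstract}
For a multigraph $H$, let $\delta(k,H,N)$ be the least minimum degree which forces a $k$-connected graph on $N$ vertices to be $H$-linked. Pfender found the order of this function when $H$ has at most three edges, and asked whether it always has the form $\Theta(N^{1/\ell})$. We answer this question: for all $k$ and $H$, the function is either bounded or $\Theta(N^{1/\ell})$ for a positive integer $\ell$. We determine the order for every $k$ when $H=K^2\cup P^4$ and when $H=K^2\cup K_{1,d}$. The latter family shows that every positive integer $\ell$ occurs.
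\end{abstract}

\section{Introduction and notation}
We use the notation of Diestel~\cite{Di}, except that $P^n$ is the path on $n$ vertices. Let $H$ be a loopless multigraph with $m$ edges. Given an injection $\tau:V(H)\to V(G)$, we call the vertices of $X=\tau(V(H))$ {\em terminals} and identify them with the vertices of $H$. A {\em linkage} consists of distinct, internally disjoint paths, one $u$--$v$ path for each edge $uv$ of $H$, with no terminal as an inner vertex. The graph $G$ is {\em $H$-linked} if $|G|\ge|H|$ and every $\tau$ admits a linkage. If $H$ is a matching, this means that $G$ is {\em $m$-linked}, and an $m$-linked graph is $H$-linked for every $H$ with $m$ edges and no isolated vertices.

The minimum degree that forces a graph to be $H$-linked is about $|G|/2$; see~\cite{FGTW,GKY} for sharp bounds. The connectivity that forces it is known for some special $H$; see~\cite{EPY,LRY,MWY,SY}. Pfender combined the two conditions.

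\begin{definition}[\cite{P}]
For large $N$, let $\delta(k,H,N)$ be the least integer $\delta\ge k$ such that every $k$-connected graph with $N$ vertices and minimum degree at least $\delta$ is $H$-linked.
\end{definition}

Isolated vertices of $H$ only shift the parameters~\cite{P}, so we assume that there are none. Thus $|H|\le 2m$. For $k\ge 2m$ we have $\delta(k,H,N)\le\max\{k,10m\}$, by a theorem of Thomas and Wollan.

\begin{theorem}[\cite{TW}]\label{TW}
Every $2m$-connected graph $G$ with at least $5m|G|$ edges is $m$-linked. In particular, $10m$-connected graphs are $m$-linked.
\end{theorem}

For $k<2m$, intermediate orders appear.

\begin{theorem}[\cite{P}]
The function $\delta(k,P^4,N)$ has order $N$, $N^{1/2}$, $N^{1/3}$ and $1$ for $k\le3$, $k=4$, $k=5$ and $k\ge6$, respectively.
\end{theorem}

Pfender obtained similar results for all $H$ with at most three edges and for some families with small components. He asked whether the order is $N^{1/\ell}$ for all $k$ and $H$, where the bounded case corresponds to $\ell=\infty$. Our main result says that it is.

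\begin{theorem}\label{main}
For every multigraph $H$ and every $k$, either $\delta(k,H,N)=O(1)$, or there is an integer $\ell\ge1$ such that $\delta(k,H,N)=\Theta(N^{1/\ell})$.
\end{theorem}

Pfender also singled out the graphs $C^4$, $K^2\cup K_{1,3}$ and $K^2\cup P^4$, and placed $\delta(7,K^2\cup P^4,N)$ between the orders $N^{1/3}$ and $N^{1/2}$. We settle the order for the last two graphs.

\begin{theorem}\label{p4}
$$
\delta(k,K^2\cup P^4,N)=\begin{cases}
\Theta(N),&\mbox{if }k\le6,\\
\Theta(\sqrt N),&\mbox{if }k=7,\\
O(1),&\mbox{if }k\ge8.
\end{cases}
$$
\end{theorem}

\begin{theorem}\label{star}
Let $d\ge2$. Then
$$
\delta(k,K^2\cup K_{1,d},N)=\begin{cases}
\Theta(N),&\mbox{if }k\le d+2,\\
\Theta(N^{1/(k-d-1)}),&\mbox{if }d+3\le k\le 2d+1,\\
O(1),&\mbox{if }k\ge 2d+2.
\end{cases}
$$
\end{theorem}

The case $d=2$ is in~\cite{P}. Theorem~\ref{star} shows that no value of $\ell$ can be omitted from Theorem~\ref{main}.

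To prove Theorem~\ref{main}, we reduce a graph that is not $H$-linked to one of bounded tree-width (Section~\ref{sred}). We then raise its degrees by repeating parts of it (Section~\ref{sarb}). Several ideas come from earlier work. Replacing a highly linked part by a clique goes back to~\cite{RS,TW} and is used in~\cite{P}. Small and large tree-width are treated separately in~\cite{BKMM}. The examples in Section~\ref{sbip} modify those of~\cite{P}, which are built on Yu's ladders~\cite{Y}. Moving tokens along a long strip, as we do in Section~\ref{sstar}, is the method of Fr\"ohlich, Kawarabayashi, M\"uller, Pott and Wollan~\cite{FKMPW}.

From now on $k$ and $H$ are fixed, and constants depend only on them unless we say otherwise. An {\em obstacle} is a $k$-connected graph with a choice of terminals that admits no linkage. A clique is {\em large} if it has at least $4m+k$ vertices. To {\em enlarge} a clique is to add new vertices adjacent to each other, to the clique, and to nothing else. To {\em split} a vertex into twins is to replace it by independent copies with the same neighbors. A minimal separator contains all twins of a vertex or none.

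\begin{fact}\label{fminor}
Deleting edges or non-terminals, or contracting an edge between two non-terminals, does not create a linkage. Enlarging a large clique of an obstacle gives an obstacle.
\end{fact}
\begin{proof}
The first statement is clear. For the second, suppose there is a linkage and take one with fewest edges. Each path has at most two non-terminals in the enlarged clique, and a path through a new vertex has length two. The old clique has at least $2m$ non-terminals, so the new vertices can be exchanged for unused old ones.
\end{proof}

\begin{fact}\label{fterm}
If a terminal $x$ of an obstacle $G$ lies in a large clique $Q$, then $k\le 2m-d_H(x)$.
\end{fact}
\begin{proof}
Otherwise $G-x$ is $(2m-d_H(x))$-connected. Split each other terminal $y$ into $d_H(y)$ twins. By Menger's theorem, all twins have disjoint paths to $Q\setminus X$. Edges of $Q$ complete these to a linkage.
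\end{proof}

\section{Reduction to bounded tree-width}\label{sred}

We replace the degree condition by one that behaves well under contraction.

\begin{definition}
A {\em $D$-frame} is an obstacle $G$ with a spanning rooted forest in which every vertex either has at least $D$ children, or is childless and lies in a large clique of $G$. We write $U$ for the set of vertices with children. A $D$-frame is {\em minimal} if it minimizes $|U|$ among all $D$-frames and, subject to this, minimizes $|G|$.
\end{definition}

\begin{lemma}\label{frame}
There are constants $c_1,c_2>0$ such that the following holds for large $\delta$. If some obstacle has $N$ vertices and minimum degree at least $\delta$, then there is a $D$-frame with $D\ge c_1\delta$ and $|U|\le c_2N/\delta^2$.
\end{lemma}
\begin{proof}
Add edges until the obstacle $G$ is edge-maximal. Give each terminal $x$ the weight $d_H(x)$ and all other vertices the weight $1$. Let $L$ be a $12m$-connected subgraph of $G-X$. Choose a separation $(A,B)$ with $X\subseteq A$ and $V(L)\subseteq B$ for which $S=A\cap B$ has least weight. This weight is at most $2m$. By Menger's theorem, each $s\in S$ sends as many paths to $L$ in $G[B]$ as its weight, all these paths being disjoint except for their first vertices.

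Suppose that making $B$ complete creates a linkage. Consider each of its paths that meets $B$ more than once. Its first and last vertices in $B$ lie in $S$. Replace the part between them by two of the paths to $L$ and a path in $L$. This can be done disjointly, since $L$ without the ends of the unused paths is $10m$-connected and hence $m$-linked. We get a linkage in $G$, a contradiction. So $B$ is a clique.

Call a vertex of $B$ {\em interior} if it has no neighbor outside $B$. All but at most $2m$ vertices of $B$ are interior, so $|B|>\delta$. An interior vertex determines $B$. Hence at most $2N/\delta$ cliques arise in this way, and together they have at most $4mN/\delta$ vertices that are not interior.

Let $U$ be the set of vertices in none of these cliques. The edges meeting $U$ form a graph with no $12m$-connected subgraph avoiding $X$. By Mader's theorem \cite[Theorem 1.4.3]{Di}, any $n$ vertices span at most $24mn+2mn$ of these edges. For $W\subseteq U$, with $N(W)$ the union of the neighborhoods, we get
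$$\tfrac12\delta|W|\le 26m\,(|W|+|N(W)|).$$
Put $D=\lfloor\delta/(52m)\rfloor-2$. By Hall's theorem, each vertex of $U$ can choose $D+1$ neighbors as its children so that no vertex is chosen twice. The cycles of the parent map are disjoint, and removing one arc from each leaves a $D$-frame. No child is interior, so $(D+1)|U|\le|U|+4mN/\delta$.
\end{proof}

We need three known results. The first is the flat wall theorem. The {\em compass} of a wall is the subgraph induced by its perimeter and by the component of the remaining graph that contains the rest of the wall.

\begin{theorem}[\cite{RS}, see also \cite{KTW}]\label{flat}
For every $t$ there is an $\alpha$ such that the following holds for every $r$. Every graph $G$ of sufficiently large tree-width with no $K^t$ minor has a set $A_0$ of at most $\alpha$ vertices and a wall of height $r$ in $G-A_0$ whose compass in $G-A_0$ has no two disjoint paths joining the two pairs of opposite corners.
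\end{theorem}

\begin{theorem}[\cite{S,T}]\label{two}
Let $s_1,s_2,t_1,t_2$ be distinct vertices of $G$, and suppose there are no disjoint $s_1$--$t_1$ and $s_2$--$t_2$ paths. Then $G$ can be made planar by deleting connected vertex sets, each of which avoids these four vertices and has at most three neighbors in $G$.
\end{theorem}

\begin{theorem}[{\cite[2.1]{MSW}}]\label{rooted}
Let $j\le g$, and let $n$ be sufficiently large. Suppose that $G$ has an $n\times n$ grid minor and a set $Z$ of $j$ vertices, and that no separation $(A,B)$ of order less than $j$ has $Z\subseteq A$ and all branch sets of some row in $B$. Then there is a $g\times g$ subgrid avoiding $Z$ in which the first $j$ branch sets of the first column can be extended to contain one vertex of $Z$ each, all branch sets remaining connected and disjoint.
\end{theorem}

Put $k'=\max\{k-3,0\}$.

\begin{lemma}\label{nogrid}
There is a constant $n_0$ such that no minimal frame $G$ contains either of the following:
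\begin{enumerate}
\item[(i)] a complete minor of order $n_0^2$;
\item[(ii)] a set $A$ of $k'$ vertices and an $n_0\times n_0$ grid minor of $G-A$, in which every branch set contains a neighbor of every vertex of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose otherwise, with $n_0$ large. We will replace the grid by a small wheel. In case (i), put $A=\emptyset$ and regard the complete minor as a grid minor.

Let $\mu=2mk+4m+3$ and $\lambda=2m\mu+1$. Consider separations $(Y_1,Y_2)$ of $G-A$ with $X\setminus A\subseteq Y_1$ and a row of the grid in $Y_2$. Write
$$S=Y_1\cap Y_2,\qquad \sigma=|S\setminus X|+1,\qquad \xi=|S\cap X|,$$
and choose the separation to minimize $\sigma\lambda^\xi$. The minimum is at most $\lambda^{2m}$, so $|S|$ is bounded. In $G[Y_2]$, split each terminal into $\mu\sigma$ twins. Let $Z$ consist of these twins and $S\setminus X$. Then $|Z|=\sigma-1+\mu\sigma\xi<\lambda\sigma$.

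Many consecutive columns avoid $S$ and hence lie in $Y_2\setminus Y_1$. Take a large square subgrid in them. Theorem~\ref{rooted} applies to this subgrid and $Z$. Indeed, suppose a separation violates its hypothesis. We may assume that its separator contains all twins of each terminal or none. Adding $Y_1$ to its first side gives a separation of $G-A$, with parameters $\sigma'$ and $\xi'$. The second side contains a row of the subgrid. As the order is bounded, it contains a column, and then a row, of the whole grid. Now either $\xi'=\xi$ and $\sigma'<\sigma$, or $\xi'<\xi$ and $\sigma'\le|Z|<\lambda\sigma$. Both contradict our choice.

Apply the theorem with a large constant $g$, remove the twins, and contract the branch sets. We obtain a $g\times g$ grid of non-terminals. Its first column contains $S\setminus X$ and also $\mu\sigma$ neighbors of each terminal in $S$, different for different terminals. In case (i), now let $A$ consist of $k'$ vertices of the last column. In both cases $A$ is completely joined to the rest of the grid.

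The set $S\setminus X$ cuts the first column into $\sigma$ intervals. Each terminal in $S$ has at least $\mu$ of its neighbors in one interval. Select three neighbors for each such terminal, so that the triples span disjoint subintervals. To do so, scan each interval and serve the first terminal that collects three; each other terminal loses at most two. Select also $S\setminus X$ and three further vertices lower in the column. Using only the selected vertices and columns $2,3,4$, contract to a wheel whose rim consists of the selected vertices in their order. Call the unused grid vertices {\em spare}.

Let $W$ consist of this wheel, the terminals in $S$ joined to their triples, and the vertices of $A$ joined to all other vertices of $W$. Then $W-A$ is $3$-connected and has each vertex in a triangle. So $W$ is $k$-connected, and each of its vertices lies in a clique of order $k'+3\ge k$. Enlarge one such clique for each vertex by $4m+k$ new vertices. The result $W^+$ is $k$-connected, and its order is bounded independently of $g$. Obtain $G'$ from $G$ by deleting $Y_2\setminus Y_1$ and adding $W^+$. Every vertex of $Y_1\setminus Y_2$ keeps its neighbors and has a $k$-fan to $W$. Thus $G'$ is $k$-connected.

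Suppose $G'$ has a linkage. Replace each passage through the new vertices by an edge of $W$. An edge can now be used twice only if both ends are terminals. Edges of $W$ with both ends in $A\cup X$ meet $A$, so they are used at most $2mk$ times in all. Replace each such use by a path through its own spare vertex; each terminal in $S$ has at least $\mu-3$ spare neighbors. All other edges are present in the contracted graph. By Fact~\ref{fminor}, $G$ has a linkage, a contradiction.

So $G'$ is an obstacle. Let the vertices of $Y_1\setminus Y_2$ keep their children, and make those of $W^+$ childless. This gives a frame in which $U$ is no larger. Since $|Y_2\setminus Y_1|\ge g^2>|W^+|$, it has fewer vertices than $G$, a contradiction.
\end{proof}

\begin{lemma}\label{width}
There is a constant $w$ such that every minimal $D$-frame with $D\ge k+2$ has tree-width at most $w$.
\end{lemma}
\begin{proof}
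Suppose that such a frame $G$ has very large tree-width. By Lemma~\ref{nogrid}(i), we can apply Theorem~\ref{flat} to $G-X$. Add $X$ to $A_0$. Partition the compass $\Gamma$ into connected {\em cells} forming a grid minor, with the perimeter in the boundary cells and the corners in the corner cells. Outside $A_0$, an inner cell has neighbors only in the eight cells around it. Indeed, if an edge joined it to a cell at least two rows (or columns) away, one corner-to-corner path could use a row (or column) in between, and the other could use this edge.

Let $q\ge n_0+2k+15$ be an odd constant. Take a square of inner cells of side $q^{|A_0|+1}$ and divide it into $q\times q$ equal squares. If one of them has fewer neighbors in $A_0$ than the whole square, pass to it and repeat. We end with $q\times q$ squares, called {\em blocks}, which all have the same set $A$ of neighbors in $A_0$. By Lemma~\ref{nogrid}(ii), $|A|<k'$, and so $|A|\le k-4$. The {\em $j$th ring} is the union of the blocks at distance $j$ from the central block in the maximum norm. It is connected, and it separates its inside from its outside in $G-A$.

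\begin{claim}\label{cplanar}
No vertex inside the $(k+2)$nd ring lies in a large clique.
\end{claim}
Suppose such a clique $Q$ exists. Then $Q\setminus A$ contains a $K^5$ in $\Gamma$. By Theorem~\ref{two}, some connected set $F\subseteq V(\Gamma)$ meets $Q$, contains no corner, and has at most three neighbors in $\Gamma$. One of the rings $k+3,\dots,k+6$ avoids these neighbors. This ring is not contained in $F$, since four disjoint paths in $\Gamma$ join it to the corners. So $F$ lies inside it and has at most $3+|A|<k$ neighbors in $G$. This contradiction proves the claim.

Let $u$ be a vertex of the central block. By Claim~\ref{cplanar}, $u\in U$, so $u$ has a child $v\notin A$. Neither is a terminal. Contract $uv$. If $v\in U$, let the new vertex keep the children of both. Otherwise it lies in a large clique, and we make it childless. All large cliques survive, and no other vertex loses a child. As $|U|$ has decreased, $G/uv$ is not $k$-connected.

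Hence some $k$-set $S$ containing $u$ and $v$ separates $G$, and $u$ has a neighbor in every component of $G-S$. One of the rings $2,\dots,k+2$ avoids $S$, and its component contains $A\setminus S$. Any other component $F$ therefore lies inside this ring, and $F\subseteq U$ by Claim~\ref{cplanar}. The children of its vertices lie in $F\cup S$. So $D|F|\le|F|+k$, a contradiction.
\end{proof}

\section{Arbitrary $H$}\label{sarb}

Let $G$ be a frame of tree-width at most $w$. Fix a tree-decomposition $(T,(V_t))$ of width at most $w$, where $T$ is rooted and every node has at most two children. The {\em home} $h(v)$ of a vertex is the highest node whose bag contains it. We may assume that distinct vertices have distinct homes. Color the vertices with $w+1$ colors so that no color is repeated in a bag.

Let $T_t$ be the subtree with root $t$, let $I_t$ be the set of vertices with home in $T_t$, and put $\partial_t=V_t\setminus I_t$. Let $G_t$ be the graph on $I_t\cup\partial_t$ formed by the edges that meet $I_t$. We view $\partial_t$ as its colored boundary. A {\em region} is a set of nodes of the form $T_s$ or $T_s\setminus T_t$.

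Label the terminals by their names, and {\em mark} the vertices of $U$. In $G_t$, only the vertices of $I_t$ carry their labels and marks. Consider the property
\begin{equation}\label{prop}
\mbox{the graph is an obstacle, and every unmarked vertex lies in a large clique.}
\end{equation}
Two graphs with the same boundary colors are {\em equivalent} if replacing one by the other, in any graph attached along the boundary, never affects~(\ref{prop}). The property is expressible in monadic second-order logic with edge sets. So by Courcelle's recognizability theorem~\cite{C}, the number of equivalence classes is bounded by a constant.

For $t$ strictly below $s$, the {\em segment} $G_{s,t}$ is the graph on $\partial_s\cup(I_s\setminus I_t)$ formed by the edges of $G_s$ not in $G_t$. We call $(s,t)$ a {\em loop} if $G_s$ and $G_t$ are equivalent. To {\em pump} a loop $n$ times is to insert $n$ copies of $G_{s,t}$ in series between $G_t$ and the rest of the graph, gluing boundary vertices of equal color. This preserves~(\ref{prop}). The vertices of $\partial_s\cap\partial_t$ are common to all copies.

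A {\em $v$-node} is a node below $h(v)$ that is the home of a neighbor of $v$. All but at most $w$ neighbors of $v$ give $v$-nodes.

\begin{lemma}\label{loop}
There is a constant $\beta$ with the following property. Suppose that $\beta$ of the $v$-nodes in a region $\Lambda$ are chosen, that at most $2w+2$ nodes are forbidden, and that each node carries one of $2^{w+1}$ tags. Then there is a loop $(s,t)$ with equal tags and $v\in\partial_s\cap\partial_t$, such that $T_s\setminus T_t$ lies in $\Lambda$ and contains at least $2w+3$ chosen nodes but no forbidden node.
\end{lemma}
\begin{proof}
Walk down from the top of $\Lambda$, always to a child with the most chosen nodes in its subtree. Record each node at which this number has just dropped but is still positive. We record at least $\log_2\beta-2$ nodes $s_1,s_2,\dots$, and $v\in\partial_{s_i}$ for each of them. The sets $T_{s_i}\setminus T_{s_{i+1}}$ are disjoint, and each contains a chosen node. All but at most $2w+3$ of them lie in $\Lambda$ and contain no forbidden node. So there is a long run of such sets, and the pigeonhole principle gives the loop.
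\end{proof}

Call an integer $r\ge0$ {\em attainable} if there are obstacles of order $O(n^r)$, for $n=1,2,\dots$, which contain a large clique and in which every vertex lies in a large clique or has degree at least $n$.

\begin{lemma}\label{pump}
There is a constant $\gamma>0$ such that the following holds for large $D$. If a $D$-frame of tree-width at most $w$ has $|U|<(\gamma D)^r$, then $r$ is attainable.
\end{lemma}
\begin{proof}
The implied constants in this proof may depend on the frame, but not on $n$. Let $n>w+1$. We process the vertices $v\in U$ one at a time, those with lower homes first. For each $v$ we take a loop $(s,t)$ with $v\in\partial_s\cap\partial_t$ and a $v$-node in $T_s\setminus T_t$, and pump it $n$ times. We call $t$ the {\em site} of $v$.

We keep the tree $T$ and make $t$ the home of all new vertices. A vertex of $\partial_t\setminus\partial_s$ stays on the upper side, and its lowest copy takes over its neighbors in $I_t$. Each segment is taken from the current graph. Unprocessed vertices are never copied, and their $v$-nodes persist.

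Call a vertex {\em served} if it has $n$ neighbors with a common home. Tag each node $t'$ with the colors of those vertices of $\partial_{t'}$ that have $n$ neighbors with a common home in $T_{t'}$. We use only loops with equal tags. Such loops exist by Lemma~\ref{loop}.

\begin{claim}\label{cserved}
After each step, all marked vertices other than the unprocessed ones are served.
\end{claim}
Consider the step for $v$. This vertex gains a neighbor with home $t$ in each copy, so it becomes served. Since $n>w+1$, the common home that serves a vertex of $I_s$ lies in $T_s$, and likewise for $t$. In particular, served vertices outside $\partial_t\setminus\partial_s$ remain served.

It remains to consider a marked vertex $y\in I_s\setminus I_t$ and its copies. By induction $y$ is served, say by the home $t'$. If $t'\notin T_t$, then $y$ keeps these $n$ neighbors, and each copy of $y$ has copies of them. If $t'\in T_t$, then $y\in\partial_t$ and its color is in the tag. The vertex of the same color in $\partial_s$ is not in $\partial_t$, so it has $n$ neighbors in $I_s\setminus I_t$. Hence $y$ and all its copies but the lowest get $n$ neighbors from the next copy of the segment. The lowest copy inherits the neighbors with home $t'$. This proves the claim.

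Define the {\em rank} of $v$ as one more than the largest rank of an earlier vertex with site in $T_s\setminus T_t$, or as $1$ if there is none. By induction, the step for a vertex of rank $j$ adds $O(n^j)$ vertices. In each step we choose a loop that minimizes the rank. Put $\gamma=1/(5\beta)$. The next claim refers to the original decomposition.

\begin{claim}\label{crank}
Let $\Lambda$ be a region containing fewer than $(\gamma D)^j$ homes of vertices of $U$. If all bags containing $v\in U$ belong to $\Lambda$, then $v$ has rank at most $j$.
\end{claim}
We use induction on $j$; for $j=0$ there is no such $v$. There are at least $D-w$ $v$-nodes, all in $\Lambda$. Repeatedly cut off from $T$ a minimal rooted subtree that contains at least $\beta$ remaining $v$-nodes. Each piece contains fewer than $2\beta$ of them, so there are at least $(D-w-\beta)/(2\beta)$ pieces. At least half of the pieces have at most one piece directly below them, and these are regions. All but at most one piece lie in $\Lambda$. For large $D$ we thus have at least $\gamma D$ disjoint regions in $\Lambda$, each with at least $\beta$ $v$-nodes. One of them, $\Lambda'$, contains fewer than $(\gamma D)^{j-1}$ homes of vertices of $U$.

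At most $2w+2$ vertices lie both in a bag of $\Lambda'$ and in a bag outside it. Forbid the sites of those among them that have been processed. By induction, every other vertex with site in $\Lambda'$ has rank at most $j-1$. Lemma~\ref{loop} now gives a loop for which $v$ has rank at most $j$. This proves the claim.

Taking $\Lambda=T$, we see that all ranks are at most $r$. So the final graph has $O(n^r)$ vertices. It satisfies~(\ref{prop}) and has an unmarked vertex, and all its marked vertices have degree at least $n$ by Claim~\ref{cserved}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\delta(k,H,N)$ is unbounded. By Lemma~\ref{frame} there are $D$-frames with $D$ arbitrarily large. By Lemmas~\ref{width} and~\ref{pump}, some integer is attainable. Let $r$ be the least one, and put $\ell=r+1$.

For the lower bound, take the obstacles of order $O(n^r)$. For each vertex in a large clique, enlarge one such clique by $n$ vertices. By Fact~\ref{fminor} this gives obstacles of order $O(n^\ell)$ and minimum degree at least $n$. Enlarging one clique further gives every greater order. Hence $\delta(k,H,N)=\Omega(N^{1/\ell})$.

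The upper bound is trivial if $r=0$. Let $r\ge1$, and consider an obstacle with $N$ vertices and large minimum degree $\delta$. Take $D$ from Lemma~\ref{frame} and a minimal $D$-frame. As $r-1$ is not attainable, Lemmas~\ref{width} and~\ref{pump} give
$$c_2N/\delta^2\ \ge\ |U|\ \ge\ (\gamma D)^{r-1}\ \ge\ (\gamma c_1\delta)^{r-1}.$$
Thus $\delta=O(N^{1/\ell})$.
\end{proof}

\section{$K^2\cup P^4$ and other bipartite $H$}\label{sbip}

\begin{theorem}\label{lower}
Let $H=K^2\cup H'$, where $H'$ is bipartite with classes $L$ and $R$. Let $\nu\ge1$ be the largest number of disjoint pairs in $L\times R$ of which at most one is adjacent in $H'$. If $k<2m$, then
$$\delta(k,H,N)=\Omega(N^{1/\ell}),\qquad\mbox{where }\ell=\max\{1,\,k-m-\nu+1\}.$$
\end{theorem}
\begin{proof}
Let $aa'$ be the edge of the $K^2$. In both constructions we join every two terminals that are not adjacent in $H$. No linkage can use these edges.

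\begin{case}
$k\le m+\nu$
\end{case}
Take two cliques of nearly equal order with $m-1$ common vertices. Place $L\cup\{a\}$ in the first only and $R\cup\{a'\}$ in the second only. Each of the $m$ paths of a linkage would need a common vertex, so there is no linkage. Among the $\nu$ pairs, replace one pair $yy'$ (the adjacent one, if there is one) by $ya'$ and $ay'$. This gives $\nu+1$ disjoint edges between the two sides, so the graph is $(m+\nu)$-connected.

\begin{case}
$k>m+\nu$
\end{case}
Here $\ell\ge2$ and $\nu+\ell\le m$. Let $n\ge4m+k$. Let $P_0$ list first $L$, then $a$, then $R$. For $1\le j<\ell$, let $P_j$ be a path on $n|P_{j-1}|$ vertices, and join the $i$th vertex of $P_{j-1}$ to the $i$th group of $n$ consecutive vertices of $P_j$. The resulting graph $J$ has a natural drawing in a disc. The boundary contains $P_0$ at the top, $P_{\ell-1}=v_1\dots v_M$ at the bottom, and the ends of the other paths on the left and right.

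Take sets $E_0,\dots,E_M$ of $m-1$ new vertices each, disjoint except that $E_0\cap E_M=\{a'\}$. For $1\le i\le M$, form a clique $B_i$ from $E_{i-1}\cup E_i\cup\{v_i\}$ and $n$ further vertices. Join $E_0$ completely to $L$ and to the first vertices of $P_1,\dots,P_{\ell-2}$. Join $E_M$ completely to $R$ and to the last vertices of these paths. The graph $G$ so obtained has $O(n^\ell)$ vertices and minimum degree at least $n$.

Suppose there is a linkage. Its $a$--$a'$ path $Q$ starts in $J$; let $y$ be the vertex from which it first leaves $J$. Then $aQy$ separates, in $J$, the two boundary arcs between $a$ and $y$. The other $m-1$ paths join $L$ to $R$ and avoid $Q$, which contains $a'$. If $y=v_i$, each of them meets both $E_{i-1}$ and $E_i$. They use all vertices of these sets, so $Q$ can neither end in $B_i$ nor leave it. If $y$ is an end of one of $P_1,\dots,P_{\ell-2}$, then all $m-1$ paths meet $E_0\setminus\{a'\}$, or all meet $E_M\setminus\{a'\}$. This is impossible too.

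To check the connectivity, delete a set $S$ of at most $k-1\le2m-2$ vertices. Every vertex of $P_0,\dots,P_{\ell-2}$ has an $n$-fan to $P_{\ell-1}$. So it suffices to connect the cliques $B_i-S$. This is immediate if $S$ contains none of $E_1,\dots,E_{M-1}$. If it contains two, it is their union, and $P_{\ell-1}$ survives.

Suppose $S$ contains exactly one, $E_i$. Then $|S\setminus E_i|\le\nu+\ell-1$. But there are $\nu+\ell$ disjoint paths from $B_1\cup\dots\cup B_i$ to $B_{i+1}\cup\dots\cup B_M$ avoiding $E_i$. Two of them are the vertex $a'$ and the edge $v_iv_{i+1}$. The others come from $P_1,\dots,P_{\ell-2}$ and the $\nu$ pairs, an adjacent pair being connected through $a$. These $\nu+\ell-2\le m-2$ paths extend to distinct vertices of $E_0\setminus\{a'\}$ and $E_M\setminus\{a'\}$.

So $G$ is an obstacle, and enlarging $B_1$ gives every greater order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{p4}]
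Here $m=4$ and $\nu=2$, so Theorem~\ref{lower} gives the lower bounds. For $k=7$, Fact~\ref{fterm} shows that $U\ne\emptyset$ in every frame. Lemma~\ref{frame} then gives the bound $O(\sqrt N)$, which also appears in~\cite{P}. For $k\ge8$, apply Theorem~\ref{TW}.
\end{proof}

Theorem~\ref{lower} also gives $\delta(5,K^2\cup C^2,N)=\Omega(\sqrt N)$, where $C^2$ is a double edge. This bound is stated in~\cite{P}, but the example suggested there has an end of the double edge in a large clique, which Fact~\ref{fterm} rules out.

\section{$K^2\cup K_{1,d}$}\label{sstar}

We will use Menger's theorem in the following form. There are disjoint paths starting in a set $Q$, with $q_i$ of them ending in $Y_i$, provided that for every index set $I$ at least $\sum_{i\in I}q_i$ vertices are needed to separate $Q$ from $\bigcup_{i\in I}Y_i$.

\begin{proof}[Proof of Theorem~\ref{star}]
Here $m=d+1$ and $\nu=1$, so Theorem~\ref{lower} gives the lower bounds. The upper bound is trivial for $k\le d+2$, and follows from Theorem~\ref{TW} for $k\ge2d+2$. So let $k=d+3+\rho$ with $\rho\ge0$. By Lemma~\ref{frame}, it suffices to show that $|U|\ge D^\rho/2$ in every minimal $D$-frame with $D$ large.

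Let $x$ be the center of the star, let $aa'$ be the other edge, and put $Y=X\setminus\{x\}$. By Fact~\ref{fterm}, $x$ lies in no large clique. Thus $x\in U$, which settles $\rho=0$. Suppose now that $\rho\ge1$ and $|U|<D^\rho/2$. We will construct an obstacle with a long periodic strip and find a linkage in it.

A {\em leg} is a descending path in the forest with at most $\rho$ vertices, from a child of $x$ to a childless vertex. If a child of $x$ starts no leg, its subtree has at least $D^{\rho-1}$ vertices in $U$. So there are at least $D/2$ disjoint legs. Use Lemma~\ref{width}, and apply Lemma~\ref{loop} to the homes of their first vertices. We get a loop $(s,t)$ with $x\in Z:=\partial_s\cap\partial_t$ and a leg $P$ in $I_s\setminus I_t$ that avoids $\partial_t$. Pump this loop sufficiently often to get an obstacle $G^*$. By~(\ref{prop}), no terminal has been copied.

Consider the two-way infinite chain of copies of $G_{s,t}-Z$. Any finite part of it can be assumed to occur in $G^*$. Let $\Sigma$ be a component containing a copy of $P$. Let $Z'$ be the set of its neighbors in $Z\setminus\{x\}$, and put $z=|Z'|$. If $\Sigma$ is finite, then $z\ge k-1\ge d+2$. In that case there are $d+2$ disjoint $Y$--$Z'$ paths in $G^*-x$, and $d+1$ copies of $\Sigma$ complete them to a linkage.

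So $\Sigma$ is infinite. It is invariant under some shift and has two ends. Let $C$ be a smallest set separating the ends, and put
$$p=|C|,\qquad e=d+2-z,\qquad c=\max\{p-\rho,\lceil e/2\rceil\}.$$
By Menger's theorem, $\Sigma$ has $p$ disjoint two-way infinite paths, called {\em tracks}, each meeting every shift of $C$ once. Fix a finite connected subgraph of $\Sigma$ containing $C$ and a neighbor of each vertex of $Z'\cup\{x\}$. We call its shifts {\em connectors}.

A {\em stretch} is the part of $\Sigma$ between two shifts $C^-$ and $C^+$ of $C$. We take all stretches so long that they have a copy of $P$ in the middle and more than $k$ disjoint connectors on either side of it. By~(\ref{prop}), the last vertex of this copy lies in a large clique, which avoids $x$. Let $Q$ be the part of this clique in $\Sigma$, so that $|Q|\ge k-z$. Every path through a stretch meets all its connectors. For $q\le k$, any $q$ vertices of $C^-$ can be joined to any $q$ vertices of $C^+$ by disjoint paths. Indeed, fewer than $q$ vertices miss a connector, a track from the first set, and a track to the second.

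We grow disjoint paths from $Y$ and call their current ends {\em tokens}. We must {\em deliver} the $d$ leaf tokens to $x$ and {\em join} the tokens of $a$ and $a'$. Fix a very long {\em main} stretch in $G^*$, with a further stretch on each side of it. Let $G^\circ$ be $G^*-x$ without the interior of the main stretch.

\begin{claim}\label{center}
In $G^\circ$ we can move $\min\{z,d+2\}$ tokens to $Z'$ and the others to the two boundary sets of the main stretch, at most $c$ to each.
\end{claim}
First let $W\subseteq V(G^\circ)$ have fewer than $\min\{z,d+2\}$ vertices. Take a shortest $Y$--$Z'$ path in $G^*-x-W$. If it leaves $G^\circ$, it has first crossed a neighboring stretch. There it meets a connector avoiding $W$, through which it can reach $Z'\setminus W$. So $G^\circ$ has $\min\{z,d+2\}$ disjoint $Y$--$Z'$ paths.

Now let $e>0$. Add $c$ new vertices joined to $C^-$ and $c$ joined to $C^+$. Augmenting a path system preserves its end vertices. So it suffices to show that no $d+1$ vertices separate $Y$ from $Z'$ and the new vertices. A minimal such separator consists of a set $W\subseteq V(G^\circ)$ and none, one or both of the two new sets. With none, $W\cup\{x\}$ separates $G^*$, although it has fewer than $k$ vertices. With one, say that at $C^-$, the set $W\cup C^-\cup\{x\}$ separates $G^*$ and has at most $d+2-c+p\le d+2+\rho<k$ vertices. With both, the separator has at least $z+2c\ge d+2$ vertices. This proves the claim.

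The tokens on the two boundary sets now move inwards. Each operation below uses a new stretch inside the main one. Between operations the tokens follow their tracks, and use further stretches to move to the required positions.

\begin{claim}\label{csep}
Let $W$ be a set of vertices of a stretch.
\begin{enumerate}
\item[(a)] If $W$ separates $Q$ from $C^-\cup C^+$, then $|W|\ge e+\rho$.
\item[(b)] If $W$ separates $Q$ from $C^-$ or from $C^+$, then $|W|\ge\min\{p,e+\rho\}$.
\item[(c)] If $W$ separates $Q$ from the neighbors of some $y\in Z'\cup\{x\}$, then $|W|\ge e+\rho+1$.
\end{enumerate}
\end{claim}
We may assume that $|W|<k-z=e+\rho+1$. Let $F$ be the component of the stretch minus $W$ that contains $Q\setminus W$. If $F$ avoids $C^-\cup C^+$, all its neighbors in $G^*$ lie in $W\cup Z'\cup\{x\}$. So $|W|=e+\rho$, and each vertex of $Z'\cup\{x\}$ has a neighbor in $F$. Otherwise $F$ contains a connector. Then again each of these vertices has a neighbor in $F$, and if $|W|<p$ then $F$ contains a whole track of the stretch. This proves the claim.

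\begin{claim}\label{cmove}
If $q$ tokens arrive from one side, where $2\le q\le\min\{c,e\}$, then we can deliver one of them, or join $a$ and $a'$, while the others pass on.
\end{claim}
Say they arrive at $C^-$, and note that $q\le p$. Suppose first that $2q\le e+2$. By Claim~\ref{csep} and Menger's theorem there are disjoint paths from $Q$, of which $q$ end in $C^-$, $q-1$ end in $C^+$, and one ends in a neighbor of $x$. Bring all tokens to the clique $Q$. Deliver a leaf and let the others continue; if there is no leaf, join $a$ and $a'$.

Now suppose that $2q>e+2$. Then $3\le q\le e$ and $q\le p-\rho$, so there are $q$ tracks avoiding $P$. There are three disjoint paths $J_1,J_2,J_3$, avoiding $P$, from $Q$ to the ends of these tracks in $C^-\cup C^+$. Indeed, after deleting $P$ and two more vertices, $Q$ still reaches $C^-\cup C^+$ by Claim~\ref{csep}(a). Hence it reaches an intact connector and an intact one of the $q$ tracks.

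Among all systems of $q$ disjoint $C^-$--$C^+$ paths that avoid $P$ and have the same ends as these tracks, choose one with fewest edges outside $J_1\cup J_2\cup J_3$. Let $u_i$ be the first vertex of $J_i$ on this system. Suppose that $u_1,u_2,u_3$ lie on one path, say in this order. Its part from $u_1$ to $u_3$ has at least two edges outside $J_1\cup J_2\cup J_3$. Rerouting through $J_1$, one edge of $Q$, and $J_3$ contradicts our choice.

So two different paths of the system can reach $Q$ without meeting the others. Place the tokens on the system. If one of these two paths carries a leaf, send it through $Q$ and along $P$ to $x$. Otherwise they carry $a$ and $a'$, which we join through $Q$. This proves the claim.

Apply Claim~\ref{cmove} until each side has at most one token. If this token is a leaf, deliver it through a connector. All remaining leaves are now in $Z'$.

Suppose $a$ and $a'$ remain on opposite sides. Then $e\ge2$. For each $y\in Z'$ holding a leaf, Claim~\ref{csep} gives four disjoint paths in a new stretch, from $Q$ to $C^-$, to $C^+$, to a neighbor of $y$, and to a neighbor of $x$. They let $a$ pass while this leaf is delivered. At the end we join $a$ and $a'$ through a connector.

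In all other cases, join $a$ and $a'$ through a connector if necessary, and deliver the leaves in $Z'$ through separate connectors in the unused middle of the main stretch. Either way $G^*$ has a linkage, a contradiction.
\end{proof}

\section{Conclusion and open questions}
The possible orders of $\delta(k,H,N)$ are exactly $1$ and $N^{1/\ell}$ for $\ell=1,2,\dots$. Our proof gives no formula for $\ell$ in terms of $k$ and $H$. Is $\ell\le m$ whenever $\delta(k,H,N)$ is unbounded? Equality holds for $P^4$ with $k=5$, and Theorem~\ref{star} reaches $\ell=m-1$ for every $m\ge3$. We also do not know whether $\delta(k,H,N)/N^{1/\ell}$ always converges.

Of the three graphs singled out in~\cite{P}, the cycle $C^4$ remains open. Every $7$-connected graph is $C^4$-linked~\cite{MWY}, and the examples for $P^4$ show that $\ell\le2$ for $k=4$ and $\ell\le3$ for $k=5$. Are these the true values, and is $\delta(6,C^4,N)$ bounded?

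\end{document}
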